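# Dephasing and heating of fermionic superfluids by speckle quenches without pair breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench of optical speckle, a unitary Fermi gas has been observed to lose coherence faster than a molecular condensate and to fail to recover it. An absorption channel acting on the pairs was proposed as the cause. Here we solve both quench protocols in controlled limits, without expanding in the interaction or the disorder strength. For a quench into disorder, we prove a decay law for the pair condensate at any scattering length and temperature, with an error bound that survives the thermodynamic and zero-range limits. For smooth or strong speckle of mean $\bar V$ per atom, the half-life lies between $0.5$ and $0.644\,\hbar/\bar V$, and point-like pairs dephase fastest. For a quench out of smooth disorder, we obtain the zero-temperature heat in closed form. Above $\bar V\approx1.6E_F$ a trapped unitary gas exceeds its critical energy, whatever its initial temperature. The zero-temperature threshold of a dilute molecular condensate is $13.6E_F/(k_Fa)$. The heat persists when the switching is made arbitrarily slow compared with the pairing gap. The fragility of the unitary gas therefore does not require direct pair breaking.

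## Introduction

The crossover from a Bose–Einstein condensate (BEC) of molecules to a Bardeen–Cooper–Schrieffer (BCS) superfluid allows the size and binding of fermion pairs to be varied within one system [1]. For weak static disorder, theory finds superfluidity to be most robust near resonance [2,3]. Strong static speckle has been studied in a molecular BEC (mBEC), with a theory that truncates the disorder cumulants [4].

Less is known about time-dependent disorder. Nagler *et al.* [5] observed the loss and revival of coherence in a quenched mBEC. They explained the loss by the imprinting of a random phase and supported this with numerical simulations. The condensate deformation of a Bose gas has been calculated for switched disorder of weak amplitude [6].

Koch *et al.* [7] extended the measurements to the unitary Fermi gas (UFG). Its coherence decayed with a half-life of $7(1)\,\mu$s, against $11(2)\,\mu$s for the mBEC. After release from adiabatically loaded speckle, the mBEC revived and the UFG did not. From a comparison of length and energy scales, they suggested that the quench dephases or breaks individual pairs and so opens an extra absorption channel. To our knowledge, no controlled calculation of either effect exists for the strongly interacting gas.

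In this work we provide one. The main tool is an inequality that limits the intrinsic rate of change of the order parameter by the square root of the absorbed work. It gives the decay law of the condensate directly from the many-body Hamiltonian. We then determine the heat left by a quench out of disorder and the threshold at which it prevents a revival. Both asymmetries appear in limits where direct pair breaking plays no role.

## Results

### Theoretical model

We consider a balanced gas of $N$ atoms of mass $m$, with

$$H_0=\sum_{i=\uparrow,\downarrow}\int\psi_i^\dagger\Big(-\frac{\hbar^2\nabla^2}{2m}+U\Big)\psi_i+g\int\Phi^\dagger\Phi,\qquad \Phi=\psi_\downarrow\psi_\uparrow .\tag{1}$$

Here $U$ is the trap, and we set $k_B=1$. The contact interaction is regularized on a cubic lattice of small spacing $\ell$, in a box of side $L$. Integrals stand for $\ell^3\sum_{\mathbf r}$ and $\nabla^2$ is the nearest-neighbour Laplacian. The coupling

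$$\frac1g=\frac{m}{4\pi\hbar^2a}-0.2527\,\frac{m}{\hbar^2\ell}$$

is negative and reproduces the scattering length $a$ [8]. Statements that are uniform as $\ell\to0$ use the standard premise of crossover physics, namely that the equation of state stays finite in this limit.

Each atom feels the speckle $V(\mathbf r)=\bar V|\mathcal A(\mathbf r/\sigma)|^2$. The field $\mathcal A$ is a stationary circular Gaussian field of unit variance [9]. Its correlation function $\gamma$ is smooth and rapidly decaying, and may be anisotropic. An overline denotes the disorder average. Throughout, $\bar V$ is the mean potential **per atom**. We define

$$E_\sigma=\frac{\hbar^2}{m\sigma^2},\qquad \nu=\sqrt{\frac{\bar V}{m\sigma^2}},\qquad \epsilon=\frac{\sqrt{E_FE_\sigma}}{\bar V}.\tag{2}$$

The frequency $\nu$ sets the time scale of motion in a speckle valley. The parameter $\epsilon$ is small for smooth speckle of any given strength, and for strong speckle of any given grain size.

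### Decay of pair coherence

Consider a homogeneous superfluid of density $n$ and Fermi energy $E_F$, in equilibrium at temperature $T\ge0$. Its phase is fixed by a pair source that is removed after the limit $L\to\infty$. The speckle is switched on for a time $\tau$, which gives the pulse area $s=\bar V\tau/\hbar$. In the frame rotating with the chemical potential, the order parameter is

$$F_\tau(\mathbf r)=L^{-3}\int d^3R\,\langle\psi_\downarrow(\mathbf R)\psi_\uparrow(\mathbf R+\mathbf r)\rangle_\tau .$$

**Theorem 1.** *Fix $a$, $T$, $n$, $\gamma$, a number $s_0$, and a smooth even function $\varphi$ of compact support. Let $k_F\sigma\ge1$, $s\le s_0$ and $\nu\tau\le1$. Then, in the thermodynamic limit,*

$$\overline{\Big|\int\varphi^*(\mathbf r)\,\big[F_\tau(\mathbf r)-G(\mathbf r,s)F_0(\mathbf r)\big]\Big|}\le A\,n\,s^2\epsilon,\tag{3}$$

$$G(\mathbf r,s)=\frac1{1+2is-s^2\big(1-|\gamma(\mathbf r/\sigma)|^2\big)} .\tag{4}$$

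*The constant $A$ does not depend on $\bar V$, $\sigma$, $\tau$ or $\ell$.*

The function $G$ is the two-point characteristic function of the speckle intensity [9]. Its one-point version governs a single atom in the classical limit [10]. The content of Theorem 1 is that interactions of any strength do not alter this dephasing, up to the stated error. No gap or mean-field approximation is assumed.

Let $\mathcal C=|\int F_0^*F_\tau|^2/(\int|F_0|^2)^2$ be the surviving fraction of the original condensate. As $\epsilon\to0$, Theorem 1 gives (see Methods)

$$\mathcal C(s)=\left|\frac{\int|F_0|^2G}{\int|F_0|^2}\right|^2,\qquad \frac1{1+4s^2}\le\mathcal C(s)\le\frac1{(1+s^2)^2}\quad(s\le1).\tag{5}$$

The time at which $\mathcal C$ first reaches one half therefore obeys

$$\frac12\le\frac{\bar V\tau_{1/2}}{\hbar}\le\sqrt{\sqrt2-1}\simeq0.644 .\tag{6}$$

This holds for every pair wave function, and so throughout the crossover. Point-like pairs attain the lower end. A finite pair size can only *lengthen* the half-life.

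The trend is opposite to the estimate $\hbar\sigma/(\bar V\xi_{\rm pair})$ of Ref. [7], which is built on the potential difference across a pair of size $\xi_{\rm pair}$. The pair phase instead contains the sum $V(\mathbf R+\mathbf r/2)+V(\mathbf R-\mathbf r/2)$, which has no term linear in $\mathbf r$. A gradient accelerates a pair without straining it.

The proof also shows that an instantaneous imprint of the opposite phase restores $F_0$, within the error of Eq. (3). The loss of coherence is thus reversible dephasing.

In Ref. [7], the two half-lives were compared at laser powers of 5 W for the mBEC and 10 W for the UFG. This matches the potential of a *molecule* to that of an *atom*. The quoted calibration gives $\bar V=312$ nK and $624$ nK per atom, so a pair in the UFG saw twice the potential of a molecule. Equation (6) then yields the following values, with no adjustable parameter.

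| Gas | $\bar V$ (nK) | Eq. (6) ($\mu$s) | Measured [7] ($\mu$s) |
|---|---|---|---|
| mBEC, 5 W | 312 | 12.2–15.8 | 11(2) |
| UFG, 10 W | 624 | 6.1–7.9 | 7(1) |

### Heating and revival

We now place the gas in a harmonic trap, with $E_F=\hbar\bar\omega(3N)^{1/3}$. It starts in equilibrium with the speckle, which is then removed suddenly. The final energy $E_f$ is the expectation value of $H_0$ in the disordered state. For $a>0$, half the dimer binding energy per atom is removed from all energies.

By the *smooth limit* we mean $k_F\sigma\to\infty$ with the cloud much larger than $\sigma$, followed by $\ell\to0$. The ratio $\bar V/E_F$ is arbitrary. The local-density description then becomes exact [11]; its Thomas–Fermi form for a disordered BEC is discussed in Ref. [12].

Let $\mathcal N(\mu,T)$ and $\mathcal E(\mu,T)$ be the atom number and energy of the clean cloud. Let $\mu_0$ and $E_0$ be its ground-state chemical potential and energy with $N$ atoms.

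**Theorem 2.** *In the smooth limit,*

$$N=\int_0^\infty\!dv\,e^{-v}\mathcal N(\mu-\bar Vv,T),\qquad E_f=\int_0^\infty\!dv\,e^{-v}\mathcal E(\mu-\bar Vv,T).\tag{7}$$

*(i) At $T=0$, the heat $W=E_f-E_0$ obeys $W\le N\bar V/e$ for every scattering length.*

*(ii) If $\mathcal N\propto\mu^p$ at $T=0$, then, with $x=\mu/\bar V$ and $I_p(x)=\int_0^x(x-v)^pe^{-v}dv$,*

$$\frac{\bar V}{\mu_0}=I_p(x)^{-1/p},\qquad \frac{E_f}{E_0}=\frac{I_{p+1}(x)}{I_p(x)^{1+1/p}},\qquad E_0=\frac{p}{p+1}N\mu_0 .\tag{8}$$

*(iii) At unitarity, $E_f$ is a non-decreasing function of $T$ at fixed $N$ and $\bar V$.*

For the UFG, scale invariance gives $p=3$ and $\mu_0=\sqrt\xi E_F$, with $\xi=0.376$ [13]. In the dilute BEC limit, the dimer scattering length $0.6a$ [14] gives $p=5/2$ and $\mu_0=\tfrac14(1.5k_Fa)^{2/5}E_F$.

Equation (8) has the limits

$$\frac WN\simeq\frac{p\bar V^2}{2\mu_0}\quad(\bar V\ll\mu_0),\qquad \frac{E_f}N\simeq\frac p{p+2}\big[(p+1)\bar V\mu_0^p\big]^{1/(p+1)}\quad(\bar V\gg\mu_0).\tag{9}$$

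The dependence on $\mu_0$ reverses between them. Weak speckle heats the softer gas more, in line with the static expectation. Strong speckle pushes either gas into its dark regions, and the stiffer gas then stores more compression energy. At fixed $\bar V$, the heat of the molecular gas vanishes as $(k_Fa)^{2/7}$ when $a\to0^+$.

The table below evaluates Eq. (8) for the parameters of Ref. [7], where $E_F=670$ nK. We use $\mu_0=411$ nK for the UFG and the mean-field value $\mu_0=195$ nK per atom for the mBEC.

| Power | $\bar V$ (nK) | UFG: $x$ | UFG: $W/N$ (nK) | mBEC: $x$ | mBEC: $W/N$ (nK) |
|---|---|---|---|---|---|
| 2.5 W | 156 | 3.353 | 32 | 1.862 | 32 |
| 5 W | 312 | 1.891 | 65 | 1.090 | 57 |
| 10 W | 624 | 1.088 | 112 | 0.648 | 91 |

The order reverses near 2.5 W. At the two settings used to compare revivals, the UFG (10 W) receives twice the heat of the mBEC (5 W).

A sudden quench *into* the speckle behaves differently. It deposits $E_0+N\bar V-(\mu N-E_f/p)$, which at 10 W is 394 nK per atom for the UFG and 451 nK for the mBEC. This is consistent with the similar heating of the two gases by a rectangular pulse [7].

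A released gas that thermalizes is superfluid only if $E_f$ lies below the critical energy $E_c$ of the clean cloud. Integrating the measured unitary equation of state over the trap gives $E_c\approx0.70NE_F$ [13]. The ideal gas of molecules has almost the same value, $0.699NE_F$.

The ground-state energies, however, are very different. The UFG starts at $0.46NE_F$, whereas $E_0\to0$ in the BEC limit. Solving $E_f=E_c$ gives the zero-temperature thresholds

$$\bar V_c^{\rm UFG}\approx1.6\,E_F,\qquad \bar V_c^{\rm mBEC}\simeq13.6\,\frac{E_F}{k_Fa}\quad(k_Fa\to0).\tag{10}$$

By part (iii), a UFG released from speckle stronger than $\bar V_c^{\rm UFG}$ has no superfluid equilibrium available, **however cold it was initially**. At 10 W the same argument gives $E_f\ge0.63NE_F$. This is already 70% of the way from the ground state to the transition, before any initial thermal energy is counted.

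### Dependence on the switching time

Heat absorbed by directly breaking pairs of gap $\Delta$ should vanish when the switching is slow compared with $\hbar/\Delta$. The heat found above does not.

**Theorem 3.** *Start from equilibrium in the speckle, at any $a$, $T$ and $\sigma$. Let its amplitude go to zero within a time $t_r$, along any path that stays between zero and its initial value. Then*

$$|E_f(t_r)-E_f(0)|\le\tfrac12c^2N\bar V\sinh^2(\nu t_r).\tag{11}$$

*The dimensionless number $c$, defined in Eq. (16), measures the speckle gradient in the initial cloud. It remains bounded as $\sigma\to\infty$.*

Since $\nu\propto1/\sigma$, smooth speckle admits ramps with $\hbar/\Delta\ll t_r\ll1/\nu$. These are arbitrarily slow for the pairs, yet they leave the heat of Eq. (7) and the thresholds of Eq. (10) unchanged. Pairs do break when this heat later thermalizes, but they are not the channel through which it enters.

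## Discussion

Within the stated limits, the two central observations of Ref. [7] have separate explanations. The ratio of the half-lives follows from the potential acting on a pair. The failure of the UFG to revive follows from its large ground-state energy. The quenches at 10 W (UFG) and 5 W (mBEC) both multiply $E_0$ by about 1.4, and a factor of only 1.52 takes the UFG to its transition.

The comparison with experiment uses the limiting laws outside the range where our error bounds are small. In Ref. [7], $k_F\sigma\approx3$ and $\epsilon\approx0.5$–$1$. The mBEC has $k_Fa\approx1$, the temperature is finite, and the measured aspect ratio is only a proxy for $\mathcal C$. We therefore do not exclude some direct pair breaking in those data.

Three reported features are not reproduced by the limiting laws as evaluated here:

- the interaction dependence of the half-life at fixed power;
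- the near absence of a temperature rise in the mBEC;
- the missing revival on the molecular side at 10 W.

Theorem 1 restricts the explanation of the first: a half-life of $\mathcal C$ below $\hbar/2\bar V$ must be a correction that vanishes with $\epsilon$.

Two measurements would isolate a microscopic channel. One is the phase echo described above, whose deficit is at most of order $s^2\epsilon$. The other is a scan of the switching time in speckle with larger grains. Direct pair breaking would switch off at $t_r\sim\hbar/\Delta$, while the heat from compression persists until $t_r\sim\sigma\sqrt{m/\bar V}$.

## Methods

### Drift bounded by the excess free energy

Let $K=H_*-\mu\hat N$, where $H_*$ is $H_0$ plus any static potential, and let $\Omega$ be its grand potential. For a state $\rho$ with entropy $S$, define

$$X=\langle K\rangle-TS-\Omega\ge0 .$$

Suppose that a Hermitian operator $B$ satisfies, in this state and for all real $\theta$,

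$$\langle e^{-i\theta B}Ke^{i\theta B}\rangle\le\langle K\rangle+\theta\langle i[K,B]\rangle+\theta^2M.\tag{12}$$

A unitary rotation preserves $S$, and the rotated state also has non-negative excess. Hence $X+\theta\langle i[K,B]\rangle+\theta^2M\ge0$ for all $\theta$, so

$$|\langle[K,B]\rangle|\le2\sqrt{MX}.\tag{13}$$

This is a quantitative form of the passivity of equilibrium states [15].

First take $B=\hat u=\int u\,\hat n$ with $u$ real, which is the gauge twist of Bloch's argument [16]. It leaves the interaction and all potentials unchanged. Each hopping term acquires a phase $\theta[u(\mathbf r')-u(\mathbf r)]$. Define

$$|\nabla u|^2(\mathbf r)=\frac1{2\ell^2}\sum_{\mathbf r'\sim\mathbf r}[u(\mathbf r')-u(\mathbf r)]^2,$$

where the sum runs over nearest neighbours. We use Taylor's theorem and $2|\langle\psi_i^\dagger(\mathbf r')\psi_i(\mathbf r)\rangle|\le n_i(\mathbf r)+n_i(\mathbf r')$. They give Eq. (12) with $M=(\hbar^2/2m)\int n|\nabla u|^2$.

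Additional potentials commute with $\hat u$. Under any time-dependent potential, therefore,

$$\Big|\frac{d\langle\hat u\rangle}{dt}\Big|\le2\Big(\frac X{2m}\int n|\nabla u|^2\Big)^{1/2}.\tag{14}$$

### Work done in a finite time

The speckle gradient is unbounded, so we dominate it by a slowly varying function. Let $J(\mathbf x)$ be the maximum of the continuum gradient $\big|\nabla|\mathcal A|^2\big|$ within unit distance of $\mathbf x$. Set

$$w(\mathbf r)=\frac{\bar V}\sigma\sup_{\mathbf x}\Big[1+\sqrt3\,J(\mathbf x)-\tfrac13|\mathbf x-\mathbf r/\sigma|\Big].$$

For $\ell\le\sigma$ we have $w\ge|\nabla V|$ and $w\ge\bar V/\sigma$. The Lipschitz constant of $w$ is $\bar V/3\sigma^2$. Neighbouring values of $w^2$ thus differ by at most $\ell\bar Vw/\sigma^2$, and

$$|\nabla w^2|^2\le4(\bar V/\sigma^2)^2w^2 .$$

Local suprema of $\mathcal A$ and $\nabla\mathcal A$ have Gaussian tails [17], so $J$ has an exponential tail. A union bound over unit cells then shows that $\overline{w^2}\le{\rm const}\times\bar V^2/\sigma^2$, uniformly in $L$. In a periodic box we use the periodized field and the distance on the torus.

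Let the gas evolve under $K+\lambda(t)\hat V$ with $|\lambda|\le1$, and put $Y=\int n\,w^2/2m$. The entropy is constant, so $\dot X=-\lambda\,d\langle\hat V\rangle/dt$. Applying Eq. (14) to $u=V$ and to $u=w^2$ gives

$$|d\langle\hat V\rangle/dt|\le2\sqrt{XY},\qquad|\dot Y|\le2\nu^2\sqrt{XY}.$$

Thus $d\sqrt X/dt\le\sqrt Y$ and $d\sqrt Y/dt\le\nu^2\sqrt X$. Comparison with the corresponding linear equations yields, for $X(0)=0$,

$$X(t)\le\tfrac12c^2N\bar V\sinh^2\nu t,\qquad Y(t)\le\tfrac12c^2N\bar V\nu^2\cosh^2\nu t,\tag{15}$$

where

$$c^2=\frac{\sigma^2}{N\bar V^2}\int n(\mathbf r,0)\,w^2 .\tag{16}$$

A nonzero $X(0)$ adds $\sqrt{X(0)}\cosh\nu t$ to the bound on $\sqrt X$.

To prove Theorem 3, take $H_*=H_0+\hat V$ and let $\lambda$ run from $0$ to $-1$. Then

$$\Big|\frac{d\langle H_0\rangle}{dt}\Big|=(1+\lambda)\Big|\frac{d\langle\hat V\rangle}{dt}\Big|\le2\sqrt{XY}.$$

Integration with Eq. (15) gives Eq. (11). In the smooth limit, $L^3/N$ is held fixed and $n\le2/\ell^3$, so $\overline{c^2}$ stays bounded as $\sigma\to\infty$.

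### Drift of the pair amplitude

Take $H_*=H_0$ with $U=0$, and write $h=-\hbar^2\nabla^2/2m-\mu$. Let $f(\mathbf r,\mathbf r')$ be a symmetric kernel with operator norm at most one, whose rows have $L^2$ norm at most $\alpha$. Denote the row norms of $hf$ by $\eta(\mathbf r)$, and put $\|hf\|_2^2=\int\eta^2$. Define

$$b_f=\iint f^*(\mathbf r,\mathbf r')\,\psi_\downarrow(\mathbf r')\psi_\uparrow(\mathbf r),\qquad B=b_f+b_f^\dagger .$$

The rotated fields $\psi_i(\theta)=e^{-i\theta B}\psi_ie^{i\theta B}$ obey $\psi_\uparrow'=if\psi_\downarrow^\dagger$ and $\psi_\downarrow'=-if\psi_\uparrow^\dagger$. With $Q=\sqrt{ff^\dagger}$, it follows that $\psi_i''=-Q^2\psi_i$ and

$$\psi_\uparrow(\theta)=\cos(\theta Q)\psi_\uparrow+iQ^{-1}\sin(\theta Q)f\psi_\downarrow^\dagger .$$

Write

$$D_i=\psi_i(\theta)-\psi_i=\theta\psi_i'(0)+\theta^2\zeta_i,\qquad \theta^2\zeta_i=-\int_0^\theta(\theta-\theta')\,Q^2\psi_i(\theta')\,d\theta' .$$

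A smeared fermion field has operator norm equal to the $L^2$ norm of its smearing function. At each site, therefore,

$$\|D_i\|\le|\theta|\alpha,\qquad\|hD_i\|\le|\theta|\eta,\qquad\|\zeta_i\|\le\alpha/2,\qquad\|h\zeta_i\|\le\eta/2 .$$

The anticommutator of $\psi_\downarrow(\mathbf r)$ with $(Q^2\psi_\uparrow(\theta'))(\mathbf r)$ is the number $i[Q\sin(\theta'Q)f](\mathbf r,\mathbf r)$. The rows of $Q$ and the columns of $f$ have norm at most $\alpha$. Hence $|\{\psi_\downarrow(\mathbf r),\zeta_\uparrow(\mathbf r)\}|\le\alpha^2/2$.

*One-body term.* Beyond first order in $\theta$, it contains

$$\sum_i\int\big[\theta^2(\psi_i^\dagger h\zeta_i+{\rm h.c.})+D_i^\dagger hD_i\big].$$

By the Cauchy–Schwarz inequality, its expectation value is at most

$$\theta^2\int\eta\,(\sqrt{2n}+2\alpha)\le\theta^2\|hf\|_2\big(\sqrt{2N}+2\alpha L^{3/2}\big).$$

*Interaction.* We have $\Phi(\theta)=\Phi+\theta\Phi'(0)+\theta^2R$, with

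$$R=\zeta_\downarrow\psi_\uparrow-\zeta_\uparrow\psi_\downarrow+\{\psi_\downarrow,\zeta_\uparrow\}+D_\downarrow D_\uparrow/\theta^2 .$$

The estimates above give $\langle R^\dagger R\rangle^{1/2}\le\tfrac\alpha2(\sqrt{2n}+3\alpha)$. Because $g<0$, the term $g[\Phi(\theta)-\Phi]^\dagger[\Phi(\theta)-\Phi]$ is non-positive and can be dropped. Beyond first order, only $\theta^2g\int(\Phi^\dagger R+{\rm h.c.})$ remains.

Here the field $\Phi$, which is singular as $\ell\to0$, appears only in the combination $g\Phi$. This is controlled by Tan's contact $C=(m^2g^2/\hbar^4)\int\langle\Phi^\dagger\Phi\rangle$ [8,18]. Equation (12) therefore holds with

$$M=\Big(\|hf\|_2+\frac{\hbar^2}m\alpha\sqrt C\Big)\big(\sqrt{2N}+3\alpha L^{3/2}\big).\tag{17}$$

Since $\langle[K,B]\rangle=2i\,{\rm Im}\langle[K,b_f]\rangle$ and the phase of $f$ is arbitrary, Eq. (13) gives

$$|\langle[K,b_f]\rangle|\le\sqrt{MX}.\tag{18}$$

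*The contact out of equilibrium.* Define $a'$ by $1/a'=1/a+k_F$, and take $\ell$ small enough that the corresponding coupling $g'$ is negative. Then $g-g'\ge g^2mk_F/4\pi\hbar^2$. We use the current state as a trial state for the grand potential $\Omega(a')$, at the same $\mu$ and $T$. This gives

$$\frac{\hbar^2k_F}{4\pi m}\,C\le X+\Omega(a)-\Omega(a')\le X+L^3P(a'),\tag{19}$$

where $P$ is the equilibrium pressure. This is the only place where its finiteness as $\ell\to0$ is needed.

### Derivation of the decay law

The initial state is the Gibbs state of $K-j\int(\Phi+\Phi^\dagger)$. It is translation invariant. The variational principle gives $X(0)/L^3\le2j/\ell^3$, which vanishes when $j\to0$ after $L\to\infty$. We omit this term below.

Rescale $\varphi$ so that $\int|\varphi|\le1$, and define

$$f_t(\mathbf r,\mathbf r')=\varphi(\mathbf r-\mathbf r')\,e^{i(\tau-t)[V(\mathbf r)+V(\mathbf r')]/\hbar}.$$

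This kernel has operator norm at most one, and $\alpha^2=\int|\varphi|^2$. Its explicit time dependence cancels the commutator with $\hat V$, so that

$$\frac d{dt}\langle b_{f_t}\rangle_t=\frac i\hbar\langle[K,b_{f_t}]\rangle_t .$$

By Eq. (18),

$$|\langle b_{f_\tau}\rangle_\tau-\langle b_{f_0}\rangle_0|\le\frac1\hbar\int_0^\tau\sqrt{M(t)X(t)}\,dt .\tag{20}$$

For $\nu\tau\le1$, Eq. (15) gives $X\le c^2Ns^2E_\sigma$. The initial density is uniform, so $\overline{c^2}$ is bounded by a number that depends only on $\gamma$.

For any real phase $\Theta$, the lattice derivatives satisfy

$$|\nabla e^{i\Theta}|\le|\nabla\Theta|,\qquad|\nabla^2e^{i\Theta}|\le|\nabla^2\Theta|+|\nabla\Theta|^2 .$$

In our case $\Theta$ is $|\mathcal A|^2$ times a factor no larger than $s_0$, and $k_F\sigma\ge1$. The product rule and the finite moments of $\mathcal A$ then give $\overline{\|hf_t\|_2^2}\le{\rm const}\times NE_F^2$.

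Equations (17) and (19) now yield $\overline M\le A_1NE_F$, where $A_1$ is independent of $\bar V$, $\sigma$, $\tau$, $L$ and $\ell$. By the Cauchy–Schwarz inequality, the disorder mean of Eq. (20) is at most

$$\frac\tau\hbar\Big(A_1NE_F\,\overline{c^2}\,Ns^2E_\sigma\Big)^{1/2}=\big(A_1\overline{c^2}\big)^{1/2}Ns^2\epsilon .$$

It remains to identify the two terms on the left of Eq. (20). The first is $L^3\int\varphi^*F_\tau$. The second is $L^3\int\varphi^*F_0$, with the integrand weighted by the spatial average of $e^{-i\tau[V(\mathbf R)+V(\mathbf R+\mathbf r)]/\hbar}$. As $L\to\infty$, this average converges to the Gaussian integral

$$\det\begin{pmatrix}1+is&is\gamma\\ is\gamma^*&1+is\end{pmatrix}^{-1}=G .$$

This proves Theorem 1. The echo statement follows from the same estimate with $f_t=\varphi\,e^{-it[V(\mathbf r)+V(\mathbf r')]/\hbar}$.

In momentum space, $|\langle c_{-\mathbf k\downarrow}c_{\mathbf k\uparrow}\rangle|^2\le\langle n_{\mathbf k\uparrow}\rangle$, so $\int|F_\tau|^2\le n/2$. We may therefore approximate $F_0$ in $L^2$ by test functions and let $\epsilon\to0$. This gives the equality in Eq. (5).

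For the inequalities, put $z=s^2(1-|\gamma|^2)$, so that $0\le z\le s^2\le1$. Then

$$|G|^{-2}=(1-z)^2+4s^2\ge(1+s^2)^2,\qquad {\rm Re}[(1+2is)G]=1+z(1-z)|G|^2\ge1 .$$

Averaging $G$ with the positive weight $|F_0|^2$ gives the upper and the lower bound, respectively.

### Smooth limit and released energy

We use the standard cell argument [11]. Take a box whose side is a fixed multiple of the cloud radius, and divide it into cubes of side $d$. Remove the hopping between cubes, and replace $U+\lambda V$ by a constant within each cube.

A perturbation shifts $\Omega$ by at most its norm. Per unit volume and at fixed $\ell$, the two steps cost $O(1/d)$ and $O(d/\sigma)$. Both vanish when first $\sigma\to\infty$ and then $d\to\infty$.

Each cube contributes the homogeneous pressure at its local chemical potential. The values of $V/\bar V$ are distributed as $e^{-v}$ in every macroscopic region. After enlarging the box, we obtain

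$$\Omega_\lambda(\mu,T)=\int_0^\infty dv\,e^{-v}\,\Omega_0(\mu-\lambda\bar Vv,T),$$

where $\Omega_0$ refers to the clean cloud. The grand potential is concave in $\mu$, $T$ and $\lambda$, so its first derivatives converge as well. Inserting them in $E_f=\Omega+\mu N+TS-\partial_\lambda\Omega$ at $\lambda=1$ gives Eq. (7).

*Part (i).* Let $\mu_0(y)$ be the chemical potential of a clean cloud of $y$ atoms, and put $q(y)=\mu-\mu_0(y)$. The random number $\mathcal N(\mu-V)$ has mean $N$, and it exceeds $y$ exactly when $V<q(y)$. Hence

$$W=-\overline{\int_N^{\mathcal N(\mu-V)}q(y)\,dy}=\int_0^Nq\,{\rm Prob}(V>q)\,dy-\int_N^\infty q\,{\rm Prob}(V<q)\,dy .$$

The last integral is non-negative because $V\ge0$. In the first integral, $q\ge0$ and the integrand is $qe^{-q/\bar V}\le\bar V/e$.

*Part (ii).* Insert $\mathcal N\propto\mu^p$ and $\mathcal E=p\mu\mathcal N/(p+1)$ into Eq. (7). Integration by parts gives $I_{p+1}=x^{p+1}-(p+1)I_p$, and

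$$I_p=\frac{x^{p+1}}{p+1}\Big[1-\frac x{p+2}+\frac{x^2}{(p+2)(p+3)}-\cdots\Big],\qquad I_3=x^3-3x^2+6x-6+6e^{-x}.$$

These expressions yield the tabulated heats. The leading term of the series gives the strong-disorder limit in Eq. (9). The weak-disorder limit follows by expanding Eq. (7) to second order, since the variance of $V$ is $\bar V^2$.

The potential energy in the speckle is $\langle\hat V\rangle=\mu N-(p+1)E_f/p$. The total disordered energy is thus $\mu N-E_f/p$, as used for the quench into disorder.

*Part (iii).* At unitarity, $\Omega_0$ is homogeneous of degree four in $(\mu,T)$. Thus $\mathcal E=-3\Omega_0$ and $E_f=-3\Omega$. With the Maxwell relation $(\partial_T\mu)_N=-(\partial_NS)_T$,

$$\Big(\frac{\partial E_f}{\partial T}\Big)_N=-3N^2\Big(\frac{\partial(S/N)}{\partial N}\Big)_T .\tag{21}$$

For $\bar V=0$, the left side is the heat capacity, which is non-negative. The entropy per atom of the clean cloud, $\mathcal S/\mathcal N$, is therefore non-increasing in $\mu$. In the speckle,

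$$\frac SN=\frac{\int_{-\infty}^\mu d\mu'\,e^{\mu'/\bar V}\mathcal S(\mu')}{\int_{-\infty}^\mu d\mu'\,e^{\mu'/\bar V}\mathcal N(\mu')} .$$

This is a running weighted mean of a non-increasing function, so it is also non-increasing in $\mu$, and hence in $N$. Equation (21) is then non-negative, which completes the proof of Theorem 2.

### Thresholds for revival

At $T=0$, let $E(\lambda)$ be the ground-state energy of $H_0+\lambda\hat V$. It is concave, so $E_f=E-\lambda E'$ is non-decreasing in the disorder strength.

For the UFG, $E_c/E_0=0.70/0.460=1.52$. Equation (8) reaches this value at $x=0.71$, where $I_3=0.0555$ and $I_4=0.0322$. Thus $\bar V_c=2.6\mu_0=1.6E_F$. An uncertainty of $0.02NE_F$ in $E_c$ shifts this by about $0.2E_F$.

For $N/2$ ideal molecules, $T_c=E_F/[6\zeta(3)]^{1/3}$ and $E_c=\tfrac32NT_c\,\zeta(4)/\zeta(3)=0.699NE_F$ [19]. As $k_Fa\to0$, the threshold lies in the strong-disorder regime of Eq. (9). With $\mu_0^{5/2}=(3k_Fa/64)E_F^{5/2}$,

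$$\bar V_c=\frac27\Big(\frac{9E_c}{5N}\Big)^{7/2}\mu_0^{-5/2}=13.6\,\frac{E_F}{k_Fa}.$$
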